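\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cX{\mathcal X}
\def\ev{\mathrm{ev}}
\def\e{\varepsilon}

\begin{document}

\title{The Campana--Peternell problem for irregular Sasaki manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the transverse tangent bundle of a compact irregular Sasaki manifold is nef if and only if the manifold is finitely covered by a weighted Sasaki sphere. This holds in all dimensions, and it is enough to assume an orthogonal version of nefness. As an application, we extend the generalized Frankel theorem of He and Sun to all compact Sasaki manifolds of dimension at least five with nonnegative transverse orthogonal bisectional curvature.
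\end{abstract}

\section{Introduction}

Projective space is characterized by positivity in two ways: by a K\"ahler metric of positive bisectional curvature (Siu--Yau \cite{SY}), and more generally by an ample tangent bundle (Mori \cite{Mori}). In the borderline case the metric problem was solved by Mok \cite{Mok}. The algebraic problem is the conjecture of Campana--Peternell \cite{CP} that a Fano manifold with nef tangent bundle is homogeneous. To our knowledge it is open in general; dimension six is the subject of the recent preprint \cite{OAI}.

In Sasaki geometry the two metric problems were solved by He--Sun \cite{HS1,HS2}. They discovered that irregular structures are especially rigid: a compact irregular Sasaki manifold with nonnegative transverse bisectional curvature is finitely covered by a weighted sphere \cite[Theorem 1]{HS2}. We show that this rigidity needs no assumption on the curvature of the Sasaki metric, and so solve the problem of Campana--Peternell for irregular Sasaki manifolds. The terminology is explained in Section \ref{S2}.

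\begin{thm}\label{T-nef}
Let $(M,\xi,\eta,g)$ be a compact connected irregular Sasaki manifold, with transverse holomorphic tangent bundle $\nu$. The following are equivalent.
\begin{enumerate}
\item $\nu$ is nef.
\item $\nu$ is orthogonally nef.
\item $\pi_1(M)$ is finite and the universal cover of $M$ is a weighted Sasaki sphere.
\end{enumerate}
In particular, (3) holds if $M$ has a transverse Hermitian metric, K\"ahler or not, with nonnegative orthogonal bisectional curvature.
\end{thm}

Nothing is assumed on the basic first Chern class or on the rank of the torus generated by $\xi$, beyond irregularity. Irregularity itself cannot be dropped, as circle bundles over flag manifolds and abelian varieties show. As an application we weaken the hypothesis of the whole classification in \cite{HS2}.

\begin{thm}\label{T-general}
Let $(M,\xi,\eta,g)$ be a compact connected Sasaki manifold of dimension $2n+1\geq5$ whose transverse orthogonal bisectional curvature is nonnegative.
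\begin{enumerate}
\item If $M$ is irregular, it is finitely covered by a weighted Sasaki sphere.
\item If $M$ is quasi-regular, the universal orbifold cover of $M/\cF_\xi$ is a K\"ahler product
\[WP_1\times\cdots\times WP_k\times O_1\times\cdots\times O_l\times E.\]
Each $WP_j$ is a weighted projective space with a metric of nonnegative orthogonal bisectional curvature, and each $O_j$ is a compact irreducible Hermitian symmetric space of rank at least two. The factor $E$ is either a flat $\C^i$, $i\geq0$, or a complete noncompact simply connected Riemann surface whose curvature is negative somewhere.
\end{enumerate}
\end{thm}

The last alternative occurs for circle bundles over the product of a sphere of curvature $1$ and a closed surface of curvature $-1$.

The K\"ahler model for Theorem \ref{T-general} is due to Gu--Zhang \cite{GZ}. Huang \cite{Huang} used the Sasaki--Ricci flow to treat the cases where the curvature is positive, where $M$ is simply connected with $b^{1,1}_B=1$, and where $M$ is locally transversely irreducible. Part (2) follows from his work by adapting the splitting argument of \cite{GZ}. For part (1) one has to exclude reducible irregular structures, which was known under extra assumptions on the curvature \cite{HS2} or on the automorphisms \cite{BHLT} of the factors.

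On the algebraic side, the closest result to Theorem \ref{T-nef} is that of Li--Zhou \cite{LZ}: an orbifold with \emph{ample} tangent bundle is a finite quotient of a weighted projective space. Unlike ampleness, nefness need not survive a perturbation of the Reeb field, so we work directly with the irrational field $\xi$. We follow Mori's idea of studying curves of minimal degree, and use polynomial maps of minimal growth from $\C$ to the K\"ahler cone. These are algebraic instances of Hofer's finite energy planes \cite{Hofer}. In the quasi-regular case they correspond to the rational curves with one orbifold point used in \cite{LZ}.

The new ingredient is the use of irregularity, which enters three times. It produces planes without reduction to positive characteristic. It forces the minimal planes to sweep out the fibres of a morphism, whose general fibre is dominated by an affine space. Finally, if the base of this morphism were not a point, then nefness would give a rational relation among the components of $\xi$. None of these steps is available for rational $\xi$, and we leave open

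\begin{prob}
Let $M$ be a compact simply connected Sasaki manifold with $\nu$ nef and $b^{1,1}_B=1$. If $M$ is quasi-regular but not regular, must it be a weighted sphere?
\end{prob}

In Section \ref{S2} we discuss nefness and holomorphic planes. We prove Theorem \ref{T-nef} in Section \ref{S3} and Theorem \ref{T-general} in Section \ref{S4}.

\section{Nefness and holomorphic planes in Sasaki geometry}\label{S2}

We begin with standard facts, for which we refer to \cite{BG}, \cite{vC} and \cite[Section 2]{CS}. Let $M$ be a compact connected Sasaki manifold of dimension $2n+1\geq 3$, and let $X^*=M\times\R_+$ be its K\"ahler cone, with radial function $r$. Adding the vertex $o$ gives a normal affine variety $X$. The closure of the Reeb flow is a compact torus, whose complexification $\T$ acts algebraically on $X$, and $M$ is irregular exactly when $\dim\T\geq2$. There is an embedding $(X,o)\subset(\C^\ell,0)$ whose coordinates $z_a$ are nonzero $\T$-eigenfunctions, with weights $\lambda_a$ such that $w_a=\lambda_a(\xi)>0$. Since the Reeb flow is dense in the compact torus,
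\begin{equation}\label{E-irr}
\text{a rational character $\lambda$ of $\T$ with $\lambda(\xi)=0$ is zero.}
\end{equation}
The Reeb flow and the dilations combine to the holomorphic flow
\[e^{\tau\xi}z=(e^{\tau w_a}z_a)_a,\qquad r(e^{\tau\xi}z)=e^{\mathrm{Re}\,\tau}r(z),\qquad \tau\in\C,\]
of the vector field $\Xi=\sum w_az_a\partial/\partial z_a$. We write $u^{s\xi}=e^{(s\log u)\xi}$. The function $\log r$ is plurisubharmonic, and is a potential for the transverse K\"ahler form. We call $M$ a \emph{weighted Sasaki sphere} if $(X^*,\Xi)$ is biholomorphic to $\C^{n+1}\setminus0$ with a diagonal linear vector field with positive coefficients. These are the simple Sasaki structures on $S^{2n+1}$ of \cite{HS1}.

We regard the transverse tangent bundle as the holomorphic bundle $\nu=TX^*/\C\Xi$ on $X^*$. A \emph{norm} on $\nu^*$ will mean a continuous flow-invariant function on its total space which is positive off the zero section and satisfies $\|t\alpha\|=|t|\,\|\alpha\|$. Any two norms are uniformly equivalent, as $M$ is compact.

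\begin{defi}
The bundle $\nu$ is \emph{nef} if for every $\e>0$ there is a norm $\|\cdot\|_\e$ on $\nu^*$ such that
\begin{equation}\label{E-nef}
\log\|\alpha\|_\e+\e\log (r\circ\gamma)\quad\text{is subharmonic}
\end{equation}
for every holomorphic disc $\gamma$ in $X^*$ and every holomorphic section $\alpha\not\equiv0$ of $\gamma^*\nu^*$. It is \emph{orthogonally nef} if \eqref{E-nef} is required only when $\alpha(\gamma')\equiv0$.
\end{defi}

The first notion is the transverse form of the metric definition of nefness \cite{DPS}. For regular $M$ it says that $M/\cF_\xi$ has nef tangent bundle.

Suppose that the Chern curvature of a transverse Hermitian metric satisfies $R(v,\bar v,w,\bar w)\geq0$ whenever $v\perp w$. Given $(\gamma,\alpha)$, let $v$ be the class of $\gamma'$ in $\nu$ and let $w$ be the metric dual of $\alpha$. Away from the zeros of $\alpha$ we have $\partial_u\partial_{\bar u}\log|\alpha|^2\geq R(v,\bar v,w,\bar w)/|w|^2$, and $\alpha(\gamma')=0$ means $v\perp w$. Thus $\nu$ is orthogonally nef.

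\medskip
\emph{From now until Proposition \ref{P-point} is proved, $M$ is irregular and $\nu$ is orthogonally nef.}
\medskip

The \emph{weight cone} $\sum\R_{\geq0}\lambda_a$ is strictly convex and has dimension at least two. Fix characters $\chi_1,\chi_2$ spanning two distinct extremal rays. For $j=1,2$ choose a one-parameter subgroup $t\mapsto t^{\kappa_j}$ of $\T$ such that $\kappa_j$ is nonnegative on the weight cone and vanishes there exactly on the ray of $\chi_j$. Put
\[\pi_j(z)=\lim_{t\to0}t^{\kappa_j}z,\qquad F_j=\pi_j(X)\setminus o .\]
The map $\pi_j$ sets to zero the coordinates whose weights are off that ray. The set $F_j$ is the fixed locus of $\kappa_j$ in $X^*$; it is nonempty and smooth, and we denote its normal bundle by $N_j$. The identity component $\T_j$ of $\ker\chi_j$ acts trivially on $F_j$. The map $\pi_j:\pi_j^{-1}(F_j)\to F_j$ is a submersion with connected fibres, because it is a $\kappa_j$-invariant retraction and $\kappa_j$ contracts each fibre to a point.

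Let $\zeta$ be a one-parameter subgroup with all $\lambda_a(\zeta)>0$; it will be specified in Section \ref{S3}. The quotient $Z=X^*/\zeta(\C^*)$ is a normal projective variety, and we use brackets for images in $Z$. It carries an ample $\Q$-Cartier class $A$ such that, for divisible $d$, the sections of $dA$ are the functions on $X$ of $\zeta$-degree $d$. Put $c_j=\chi_j(\xi)/\chi_j(\zeta)$. By \eqref{E-irr},
\begin{equation}\label{E-ratio}
c_1/c_2\notin\Q .
\end{equation}
We use the hypothesis on $\nu$ twice, in the next lemma and in Lemma \ref{L-free}.

\begin{lem}\label{L-degree}
Let $L,G$ be line bundles on a smooth projective curve $C$, let $L^\times$ be the complement of the zero section in $L$, and let $\iota:L^\times\to F_j$ be a morphism with $\iota(tv)=t^\zeta\iota(v)$. Suppose that $\mathrm{Sym}^q(\iota^*N_j^*)\otimes G^{-1}$ has a nonzero holomorphic section which, as a $G^{-1}$-valued function on $\iota^*N_j$, transforms under $\zeta$ and $\T_j$ by a character $\lambda$ of $\T$. Then
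\[\deg G\leq \lambda(\xi)\,\deg L^{-1}/c_j .\]
\end{lem}

\begin{proof}
Write $\xi=c_j\zeta+\xi'$ with $\xi'$ in the Lie algebra of $\T_j$. Then $r^{c_j}$ is a Hermitian norm on $L$, so the form $\frac{\sqrt{-1}}{\pi}\partial\bar\partial\log r$ descends to $C$ and has integral $\delta=\deg L^{-1}/c_j$.

The bundle $\iota^*N_j^*$ descends by $\zeta$ to $C$. There it splits as $\bigoplus E_\beta$, where $E_\beta$ consists of the linear functions of weight $\beta$ under $\T_j$. Flow invariance of $\|\cdot\|_\e$ shows that $r^{-\beta(\xi')}\|\cdot\|_\e$ is $\zeta$-invariant on this summand, so it descends to $E_\beta$. Conormal vectors annihilate $\Xi$ and the tangent vectors of all discs in $F_j$, so \eqref{E-nef} applies to local frames of any line subbundle $K\subset E_\beta$. Integrating the curvature current of $K$ gives $\deg K\leq(\beta(\xi')+\e)\delta$. Hence $\deg K\leq\beta(\xi')\delta$.

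The same argument applies on every finite cover of $C$. Thus $E_\beta^*$, twisted by any $\Q$-divisor of degree greater than $\beta(\xi')\delta$, is nef. Tensor products of nef $\Q$-twisted bundles are nef \cite[Theorem 6.2.12]{Laz}. So every invertible subsheaf of $E_{\beta_1}\otimes\cdots\otimes E_{\beta_q}$ has degree at most $\sum\beta_i(\xi')\delta$. The given section yields a nonzero map from $G\otimes L^{\lambda(\zeta)}$ to such a product, with $\sum\beta_i=\lambda|_{\T_j}$. Therefore
\[\deg G-\lambda(\zeta)c_j\delta\leq\lambda(\xi')\delta,\]
which is the assertion.
\end{proof}

\begin{defi}
A \emph{plane} is a nonconstant polynomial map $\gamma:\C\to X^*$. Its \emph{action} is $\max_a\deg(z_a\circ\gamma)/w_a$.
\end{defi}

Planes exist: take $u\mapsto u^{\kappa_1}z$, where $z\in X$ has no zero coordinate. Only finitely many actions lie below a given bound, so there is a smallest action $s>0$. Write
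\[sw_a=d_a+\theta_a,\qquad d_a\in\mathbb Z,\quad 0\leq\theta_a<1 .\]
For a polynomial map $\gamma:\C\to X$ with $\deg(z_a\circ\gamma)\leq d_a$ for all $a$, put
\[\ev_0(\gamma)=\gamma(0),\qquad \ev_\infty(\gamma)=\lim_{u\to\infty}u^{-s\xi}\gamma(u).\]
The $a$-th coordinate of $\ev_\infty(\gamma)$ is zero if $\theta_a>0$. If $\theta_a=0$ it is the coefficient of $u^{d_a}$ in $z_a\circ\gamma$, and only these coefficients will be called \emph{leading}.

Let $Q$ be the variety of such maps with $\ev_\infty(\gamma)\neq o$. Then $\ev_\infty$ maps $Q$ to the fixed locus $\mathrm{Fix}\subset X^*$ of the isometry $e^{2\pi\sqrt{-1}s\xi}$, which is smooth. The planes of action $s$ form a Zariski open subset $\cP\subset Q$. The variety $Q$ also contains the \emph{trivial maps} $(u-c)^{s\xi}x$, for $c\in\C$ and $x\in\mathrm{Fix}$. They pass through $o$, so they are not planes.

\begin{lem}\label{L-free}
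$\cP$ is smooth, and $\ev_0:\cP\to X^*$ and $\ev_\infty:\cP\to\mathrm{Fix}$ are submersions.
\end{lem}

\begin{proof}
We realize planes as sections of a smooth fibration. Regard $\C\times X^*$ as a subset of the bundle $\bigoplus\mathcal O(d_a)$ over $\PP^1$, which has coordinates $v=1/u$, $y_a=v^{d_a}z_a$ near infinity. Let $\cX$ be the union of $\C\times X^*$ with those points $(0,y^0)$ of its closure for which $y_a^0\neq0$ for some $a$ with $\theta_a=0$. The sections of $\cX\to\PP^1$ are exactly the elements of $\cP$.

As $(v,y)\to(0,y^0)$, the point $\hat z=v^{s\xi}z=(v^{\theta_a}y_a)_a$ tends to a point $x\in\mathrm{Fix}$. In a polydisc about $x$, the manifold $X^*$ is a graph $\hat z_b=f_b(\hat z_J)$, $b\notin J$, over a set $J$ of $n+1$ coordinates. This graph is invariant under $e^{2\pi\sqrt{-1}s\xi}$. So a monomial $\prod_{a\in J}(\hat z_a-x_a)^{k_a}$ can occur in $f_b$ only if $\sum k_a\theta_a-\theta_b$ is an integer, and this integer is nonnegative because $\theta_b<1$. Hence the right side of
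\[y_b=v^{-\theta_b}f_b\big((v^{\theta_a}y_a)_{a\in J}\big)\]
is holomorphic in $(v,y_J)$ across $v=0$. Thus $\cX\to\PP^1$ is smooth, with fibre coordinates $y_J$ near $(0,y^0)$. The $\hat z_a$ with $a\in J$ and $\theta_a=0$ are coordinates on $\mathrm{Fix}$, so the map $y^0\mapsto x$ from the fibre at infinity to $\mathrm{Fix}$ is a submersion.

By the deformation theory of sections \cite[II.1, II.3]{Kollar}, it now suffices to show that for $\gamma\in\cP$ the bundle $\gamma^*T_{\cX/\PP^1}$ has no summand of negative degree. If it has one, its dual has a nonzero section $\alpha$ vanishing at infinity. Near infinity
\[\alpha=\sum_{a\in J}\alpha_a(v)\,dy_a=\sum_{a\in J}\alpha_a(v)v^{-\theta_a}d\hat z_a,\qquad \alpha_a(0)=0 .\]
In the flow-invariant metric on $X^*$ given by $r^{-2}$ times the cone metric, we get $|\alpha(u)|=O(|u|^{-\delta})$, where $\delta=1-\max\theta_a>0$. In this metric $\Xi$ is bounded. So is $\gamma'$, since $v^{s\xi}$ carries it to $d\hat z/du+s\Xi/u$. Therefore the entire functions $\alpha(\Xi)$ and $\alpha(\gamma')$ tend to zero at infinity, and vanish identically.

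So \eqref{E-nef} applies to $\alpha$. The resulting subharmonic function on $\C$ is at most $(\e s-\delta)\log|u|+O(1)$ near infinity. For $\e<\delta/s$ this contradicts the maximum principle.
\end{proof}

The next lemma takes the place of bend-and-break. Its proof is a rescaling argument of the type introduced by Brody \cite{Brody}.

\begin{lem}\label{L-limit}
If $\gamma_k\in\cP$ converge to $\gamma\in Q$, then $\gamma$ is a plane or a trivial map.
\end{lem}

\begin{proof}
Suppose $\gamma(c)=o$, and let $s'=\min_a\mathrm{ord}_c(z_a\circ\gamma)/w_a$. If $s'\geq s$, the degree bounds show that $\gamma$ is trivial. So assume $s'<s''<s$.

Put $\rho(z)=\max_a|z_a|^{1/w_a}$. Take a closed disc about $c$ containing no other zero of $\gamma$, and let $u_k$ minimize $\rho\circ\gamma_k$ on it, with minimum $\rho_k>0$. Then $u_k\to c$ and $\rho_k\to0$. By the three circles theorem the functions
\[m_k(t)=\max_{|u-u_k|\leq e^t}\log\rho(\gamma_k(u))\]
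are convex. They converge pointwise to the corresponding function $m$ for $(\gamma,c)$, and $m(t)=s't+O(1)$ as $t\to-\infty$. Choose $t_0$ with $m(t_0+1)-m(t_0)<s''$. For large $k$, the slope of $m_k$ on $(-\infty,t_0]$ is then at most $s''$.

Choose $\delta_k>0$ with $m_k(\log\delta_k)=\log(2\rho_k)$. Since $\gamma\not\equiv o$, we have $\delta_k\to0$. The maps $\tilde\gamma_k(u)=\rho_k^{-\xi}\gamma_k(u_k+\delta_ku)$ satisfy $\rho(\tilde\gamma_k(0))=1$ and $\max_{|u|\leq1}\rho\circ\tilde\gamma_k=2$. For each $R\geq1$ and all large $k$,
\[1\leq\rho\circ\tilde\gamma_k\leq2R^{s''}\quad\text{on }\{|u|\leq R\}.\]
A subsequence therefore converges to a plane of action at most $s''$. This contradicts the minimality of $s$.
\end{proof}

Fix a connected component $P$ of $\cP$, let $\bar P$ be its closure in $Q$, and let $F$ be the component of $\mathrm{Fix}$ containing $\ev_\infty(P)$. Both $P$ and $\bar P$ are irreducible, and are preserved by $\T$ and by affine changes of $u$. We write $P_x$ and $\bar P_x$ for their fibres under $\ev_\infty$, and $P^z$ for the fibres of $P$ under $\ev_0$. Put
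\[m=\dim P-\dim F,\qquad p=\dim P-(n+1).\]
When nonempty, $P_x$ and $P^z$ are smooth of pure dimensions $m$ and $p$.

\begin{lem}\label{L-finite}
The map $(\ev_0,\ev_\infty):\bar P\to X\times F$ is finite, and $m\geq2$. For each $x\in F$, the set $P_x$ is dense in $\bar P_x$, and its complement is the curve of trivial maps $(u-c)^{s\xi}x$.
\end{lem}

\begin{proof}
For $t>0$ the operation $\gamma(u)\mapsto t^{s\xi}\gamma(u/t)$ preserves $P$ and $\bar P$. It fixes the leading coefficients and multiplies each other coefficient by a positive power of $t$.

If the map were not proper, there would be a sequence in $\bar P$ with unbounded coefficients along which $\ev_0$ and $\ev_\infty$ converge in $X$ and $F$. Apply the operation with $t\to0$ so that the largest nonleading coefficient has modulus one. A subsequence converges to some $\gamma\in\bar P$ with $\gamma(0)=o$ and with a nonzero nonleading coefficient. This contradicts Lemma \ref{L-limit}. So the map is proper, and it is finite because its fibres are affine.

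Applied to $\gamma\in P_x$ with $t\to0$, the operation gives the limit $u^{s\xi}x$. Thus for $x\in\ev_\infty(P)$ the boundary of $P_x$ contains the curve of trivial maps, and $m\geq2$. As $\ev_\infty(P)$ is dense in $F$, the set $\bar P_x$ contains this curve for every $x\in F$. Each component of $\bar P_x$ has dimension at least $m\geq 2$, so it meets $P_x$ by Lemma \ref{L-limit}.
\end{proof}

\section{Proof of Theorem \ref{T-nef}}\label{S3}

We first construct a fibration from the minimal planes, then describe its general fibre, and finally show that its base is a point.

The rational characters $\lambda_a/d_a$ with $\theta_a=0$ all take the value $1/s$ on $\xi$. By \eqref{E-irr} they are equal to a single $\chi$. Replacing $\T$ by a finite cover and the $\kappa_j$ by multiples, we assume that $\chi$ is a character. Then $\T$ acts on $F$ by $t\cdot x=\chi(t)^{s\xi}x$. Hence
\begin{equation}\label{E-action}
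(t*\gamma)(u)=t\cdot\gamma\big(u/\chi(t)\big)
\end{equation}
defines an action of the \emph{whole} torus $\T$ on each $\bar P_x$, for which $\ev_0$ is equivariant. We number the two rays so that $\chi$ is not on the first. Then $F_1\cap F=\emptyset$.

Choose the direction of $\zeta$ so close to that of $\xi$ that $\lambda_a(\zeta)>d_a\chi(\zeta)$ whenever $\theta_a>0$. Then $[\gamma(u)]\to[\ev_\infty(\gamma)]$ in $Z$ as $u\to\infty$, locally uniformly in $\gamma\in P$. So we have a morphism $P\times\PP^1\to Z$, and we denote the rational curve attached to $\gamma$ by $\bar\gamma$.

Suppose that $\gamma\in P$ and $\gamma(0)\in F_1$. Then $t^{\kappa_1}*\gamma$ has the same two evaluations as $\gamma$ for all $t\in\C^*$, so it equals $\gamma$ by Lemma \ref{L-finite}. Thus
\begin{equation}\label{E-orbit}
\gamma(0)\in F_1\quad\Longrightarrow\quad\gamma\big(t^{\chi(\kappa_1)}\big)=t^{\kappa_1}\gamma(1),
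\end{equation}
and since $\chi(\kappa_1)>0$, the image of such a $\bar\gamma$ is the closure of a $\kappa_1$-orbit.

The following construction by cycles is in the spirit of Campana \cite{Campana}. Here the torus action makes the quotient a morphism, and makes chains of curves unnecessary.

\begin{prop}\label{P-fibration}
There is a $\T$-invariant surjective morphism $\varphi:Z\to B$ to a projective variety with the following property. For each $x\in F$, the fibre $V\subset X^*$ of $X^*\to B$ through $x$ satisfies
\[V\cup o=\ev_0(\bar P_x).\]
Every fibre $V$ is connected of dimension $m$, meets $F_1$ and $F_2$, and meets $F$ in a nonempty set of pure dimension $p\geq1$.
\end{prop}

\begin{proof}
The intersection of the image of $\bar P$ with $X^*\times F$ is closed and irreducible, of dimension $\dim P$. It is invariant under $\zeta$ acting on either factor, as one sees by combining the action of $\T$ with $u\mapsto tu$. So it is the preimage of a closed irreducible subvariety $I\subset Z\times[F]$ of dimension $n+p-1$.

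The fibre $I_z$ of $I$ over $[z]\in Z$ is $[\ev_\infty(P^z)]$, together with $[z]$ if $z\in F$. When nonempty, $\ev_\infty(P^z)$ is $\zeta$-invariant of dimension $p$. Hence $p\geq1$ and $\dim I_z\leq p-1$. It follows that $I\to Z$ is surjective, with all fibres of pure dimension $p-1$.

An equidimensional family over a normal base defines a morphism to the Chow variety; each of its cycles has the corresponding fibre as support, and the general cycle is reduced (\cite{Barlet}, \cite[I.3.17, I.3.21]{Kollar}). Let $\varphi$ be this morphism and $B$ its image. We also write $\varphi$ for its pullback to $X^*$. Since $\T$ acts trivially on $[F]$, we have $I_{tz}=I_z$. So $\varphi$ is $\T$-invariant, and $\varphi\circ\pi_j=\varphi$ on the dense set $\pi_j^{-1}(F_j)$. As $[F_j]$ is compact, $\varphi(F_j)=B$.

Since $I\to Z$ is onto and $F_1\cap F=\emptyset$, some $\gamma\in P$ has $\gamma(0)\in F_1$. By \eqref{E-orbit}, $\varphi$ contracts $\bar\gamma$. The degree of $\varphi\circ\bar\gamma$ is constant on $P$, so $\varphi$ contracts all the curves $\bar\gamma$. Thus $[x]\in I_z$ implies $\varphi(z)=\varphi(x)$. Conversely, if $x\in F$ and $\varphi(z)=\varphi(x)$, then $[x]\in I_x=I_z$. This proves the formula for $V$, and shows that $[V\cap F]=I_z$ for $z\in V$. Finally $\dim V=m$ by Lemma \ref{L-finite}, and $V$ is connected since $[V]$ is a union of curves through $[x]$.
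\end{proof}

By generic smoothness, the general fibre $V$ is smooth.

\begin{lem}\label{L-etale}
If a fibre $V$ is smooth, then $\ev_0:P_x\to V$ is \'etale for some $x\in V\cap F$.
\end{lem}

\begin{proof}
Let $\cR\subset P$ be the closed set where the differential of $(\ev_0,\ev_\infty)$ is not injective. Then $\cR\cap P_x$ is the set where $\ev_0|_{P_x}$ is not an immersion, and $\cR\cap P^z$ is the set where $\ev_\infty|_{P^z}$ is not an immersion. Both maps have finite fibres, so these sets are nowhere dense in $P_x$ and $P^z$. In particular $\ev_\infty(\cR\cap P^z)$ is a $\zeta$-invariant set of dimension less than $p$. If $p=1$ it is empty for all $z$, and we are done. Assume $p\geq2$.

The manifold $V$ is irreducible. So for $x\in V\cap F$, each irreducible component of $\bar P_x$ maps onto $V\cup o$. Fix $y\in V\cap F_1$. In each of the finitely many connected components of $P_V=P\cap\ev_\infty^{-1}(V)$ we can then choose a plane $\gamma_i$ with $\gamma_i(0)=y$. Let $S$ be the finite set consisting of $y$ and the points $\ev_\infty(\gamma_i)$. Since $\dim (V\cap F)=p\geq2$, there is $x\in V\cap F$ such that
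\[x\notin\ev_\infty(\cR\cap P^z)\quad\text{and}\quad[x]\neq[z]\qquad\text{for all }z\in S.\]

Suppose that $\cR\cap P_x\neq\emptyset$. This set is the zero locus of the Jacobian of $\ev_0:P_x\to V$. So the closure $D\subset V$ of its image is a $\T$-invariant divisor. By Lemma \ref{L-finite}, $D$ is contained in the union of $\ev_0(\cR\cap P_x)$ and the orbit of $x$. Hence $D\cap S=\emptyset$. As $D$ is closed and invariant, \eqref{E-orbit} shows that $[D]$ is disjoint from every $\bar\gamma_i$.

The variety $[V]$ has quotient singularities, so $[D]$ is $\Q$-Cartier on it. It has degree zero on the $\bar\gamma_i$, hence on $\bar\gamma$ for all $\gamma\in P_V$. So any such curve which meets $[D]$ is contained in $[D]$. Applying this to one $\gamma\in\cR\cap P_x$ gives $[x]\in[D]$. Applying it next to all $\gamma\in P_x$ gives $D=V$, a contradiction.
\end{proof}

In the next proof, translation of the parameter plays the role of the derivation of negative weight in Wahl's characterization of projective space \cite{Wahl}.

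\begin{prop}\label{P-fibre}
If a fibre $V$ is smooth, there is a finite surjective $\T$-equivariant map $\Psi:\C^m\to V\cup o$ with $\Psi^{-1}(o)=\{0\}$, where $\T$ acts diagonally on $\C^m$ with nonzero weights in the weight cone. If $m\geq3$, then $\Psi$ is \'etale over $V$. Moreover each $V\cap F_j$ is irreducible, and
\begin{equation}\label{E-onto}
(V\cap F_1)\times(V\cap F_2)\subset(\pi_1,\pi_2)(V).
\end{equation}
\end{prop}

\begin{proof}
Take $x$ as in Lemma \ref{L-etale}, and let $U$ be the normalization of an irreducible component of the affine variety $\bar P_x$. Then $\ev_0$ induces a finite surjective map $\Psi:U\to V\cup o$, equivariant for \eqref{E-action}. It is \'etale outside the preimage of the trivial maps, which has dimension at most one. If $m\geq3$, purity of the branch locus shows that $\Psi$ is \'etale over $V$, so the singular set of $U$ is finite. If $m=2$ this set is finite by normality.

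The translations $\gamma(u)\mapsto\gamma(u+c)$ preserve $\bar P_x$, and induce an action of the connected group $\C$ on $U$. This action has no fixed point, because the maps $\gamma$ are nonconstant. It preserves the finite singular set, which must therefore be empty.

The domain $\C[U]$ is integral over the image of $\C[X]$. So its weights lie in the weight cone, and its part of weight zero is $\C$. Thus it is positively graded by $\zeta$, and $U$ is smooth at the corresponding vertex. Eigenfunctions lifting a basis of the cotangent space at the vertex generate $\C[U]$, and there are $m$ of them. They identify $U$ with $\C^m$. The set $\Psi^{-1}(o)$ is finite and invariant, so it is $\{0\}$.

On $\C^m$, the map $\lim_{t\to0}t^{\kappa_j}$ is the projection onto the coordinate subspace $U_j$ of the weights on the $j$-th ray. Hence $V\cap F_j=\Psi(U_j\setminus0)$, which is irreducible. The subspaces $U_1$ and $U_2$ involve disjoint sets of coordinates. For $y_j\in U_j\setminus0$ we therefore have $\pi_j(\Psi(y_1+y_2))=\Psi(y_j)$, which gives \eqref{E-onto}.
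\end{proof}

\begin{prop}\label{P-point}
$B$ is a point.
\end{prop}

\begin{proof}
Suppose not. Let $B^0\subset B$ be a dense Zariski open set over which the fibres $V$ are smooth and the dimensions of $V\cap F_1$ and $V\cap F_2$ are constant. Choose an irreducible curve $C_0\subset B$ meeting $B^0$, and let $Y_j\subset Z$ be the closure of $[F_j]\cap\varphi^{-1}(C_0\cap B^0)$. It is irreducible by Proposition \ref{P-fibre}; let $k_j\geq1$ be its dimension. Let $H$ be the pullback to $Z$ of a very ample line bundle on $B$, and define the positive rational numbers
\[\mu_j=\frac{A^{k_j}\cdot Y_j}{k_j\,A^{k_j-1}\cdot H\cdot Y_j}.\]
We shall prove
\begin{equation}\label{E-slope}
\mu_1/c_1\leq\mu_2/c_2 .
\end{equation}
The argument is symmetric in the two rays, so equality follows, contrary to \eqref{E-ratio}.

Fix a rational number $t$ with $0<t<\mu_1$. Siu's criterion \cite[Theorem 2.2.15]{Laz} says that a difference $D_1-D_2$ of nef classes on a projective variety of dimension $k$ is big if $D_1^k>kD_1^{k-1}D_2$. So $A-tH$ is big on $Y_1$. Thus there is a nonzero $\sigma\in H^0(Y_1,dA-lH)$ for some divisible $d$ and $l=td$.

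Let $h_i$ be sections of $lH$ pulled back from $B$ and without common zero. After replacing $\sigma$ and the $h_i$ by a large power, Serre vanishing shows that each $\sigma h_i$ extends to $Z$, that is, to a function $f_i$ on $X$ of $\zeta$-degree $d$. Then $f_i\circ\pi_1$ is a $\T$-eigenfunction of weight
\[\lambda=d\chi_1/\chi_1(\zeta),\qquad\lambda(\xi)=dc_1 .\]
Let $z\in X^*$ lie over $C_0\cap B^0$. If $h_i(z)\neq0$, the quotient $f_i(\pi_1z)/h_i(z)$ equals $\sigma(\pi_1z)$ when $\pi_1z\neq o$, and zero otherwise. In particular it is independent of $i$.

Take an irreducible curve in $Y_2$ which dominates $C_0$. On a suitable finite ramified cover $C$ of its normalization, the Seifert bundle $F_2\to[F_2]$ pulls back to a principal bundle. This gives a line bundle $L$ with $\deg L^{-1}=A\cdot C$, and an equivariant map $\iota:L^\times\to F_2$. Let $G$ be the pullback of $lH$ to $C$, and put
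\[W=\{(v,z)\in L^\times\times X^*:\ \pi_2(z)=\iota(v)\}.\]
This is a connected manifold, and $W\to C$ is a submersion. It contains $L^\times$ as the submanifold $z=\iota(v)$, with normal bundle $\iota^*N_2$. On $W$ we have $\varphi(z)=\varphi(\iota(v))$.

The local holomorphic sections $(f_i\circ\pi_1)/h_i$ agree on the dense part of $W$ lying over $B^0$. So they glue to a section of $G^{-1}$ on $W$, of weight $\lambda$ under $\zeta$ and $\T_2$. By \eqref{E-onto}, applied to a fibre on which $\sigma\not\equiv0$, this section is not identically zero. Its first nonzero Taylor coefficient along $L^\times$ satisfies the hypothesis of Lemma \ref{L-degree}. Hence
\[l\,H\cdot C\leq\frac{dc_1}{c_2}\,A\cdot C .\]
So $A-(tc_2/c_1)H$ is nonnegative on every curve in $Y_2$ which dominates $C_0$. It is positive on the other curves, where $H$ is trivial. Thus it is nef on $Y_2$, and its top self-intersection is nonnegative by Kleiman's theorem. Since $Y_2$ maps to a curve, the terms containing $H^2$ vanish, and we obtain $tc_2/c_1\leq\mu_2$. Letting $t\to\mu_1$ proves \eqref{E-slope}.
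\end{proof}

We can now finish the proof of Theorem \ref{T-nef}. Clearly (1) implies (2). Assume (2). By Proposition \ref{P-point} we have $V=X^*$ and $m=n+1$. If $n\geq2$, Proposition \ref{P-fibre} gives a finite unramified covering $\C^{n+1}\setminus0\to X^*$. On it $\Xi$ lifts to a diagonal field, whose coefficients are positive because the weights are nonzero elements of the weight cone. This is (3). If $n=1$, then $X$ is a normal affine toric surface with a fixed point. So it is the quotient of $\C^2$ by a diagonal cyclic group acting freely off the origin, and (3) holds again.

Assume (3), so that $X^*=(\C^{n+1}\setminus0)/\Gamma$ with $\Gamma$ finite, and $\Xi$ lifts to $\sum a_iz_i\partial/\partial z_i$ with $a_i>0$. The function $\sum r^{2a_i}|\alpha_i|^2$ of the covector $\sum\alpha_idz_i$ is flow invariant and has plurisubharmonic logarithm. The same is true of the sum of its translates under $\Gamma$. The square root of this sum restricts to a norm on $\nu^*$ which satisfies \eqref{E-nef} for all $\e$. This gives (1). The last assertion of the theorem follows from the curvature computation after \eqref{E-nef}. \qed

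\section{Proof of Theorem \ref{T-general}}\label{S4}

Part (1) is contained in Theorem \ref{T-nef}. For part (2) we follow the scheme of \cite{GZ}, and use Proposition 2.2 and Theorem 1.2 of \cite{Huang} in the following form.

\begin{thm}[Huang]\label{T-Huang}
Let $S$ be a compact Sasaki manifold of dimension at least five with nonnegative transverse orthogonal bisectional curvature. Then its real basic harmonic $(1,1)$-forms are transversely parallel. If $b_B^{1,1}=1$, then $c_1^B>0$. If in addition $S$ is simply connected, then it is a weighted Sasaki sphere, or it is transversely symmetric and a circle bundle over a compact irreducible Hermitian symmetric space.
\end{thm}

We also recall that $c_1^B>0$ forces the fundamental group to be finite, by the transverse Calabi--Yau theorem and Myers' theorem \cite{BG}.

Let $M$ be quasi-regular. By the de Rham theorem for complete simply connected orbifolds \cite[Section 2]{KL}, the universal orbifold cover of $M/\cF_\xi$ is a K\"ahler product
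\[\widetilde Z=\C^i\times Z_1\times\cdots\times Z_q,\]
where each $Z_j$ is simply connected with irreducible holonomy. After passing to a finite cover of $M$, we may assume that deck transformations preserve each factor.

First let $Z_j$ be compact. If it has complex dimension one, it is a sphere with at most two cone points, of coprime orders, hence a weighted projective line. Otherwise pull back $M$ to $\widetilde Z$, and restrict it to the slice $Z_j$ through a regular point of the other factors. This gives a compact Sasaki manifold $S$ with leaf space $Z_j$. By Theorem \ref{T-Huang} and irreducibility, $b_B^{1,1}(S)=1$, so $\pi_1(S)$ is finite. The universal cover of $S$ still has leaf space $Z_j$, because $Z_j$ is simply connected. By Theorem \ref{T-Huang} again, $Z_j$ is a factor of type $WP$ or $O$.

It remains to determine the noncompact factors. Write $K(e)=R(e,\bar e,e,\bar e)$ for a unit $(1,0)$-vector $e$. The curvature assumption gives $Ric(e,\bar e)\geq K(e)$. If $e,e'$ are tangent to different factors, the assumption applied to $e+e'$ and $e-e'$ gives
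\begin{equation}\label{E-sum}
K(e)+K(e')\geq0 .
\end{equation}
If $K\geq0$ on every factor, then $Ric\geq0$. By \cite{BZ}, $\widetilde Z$ is then the product of a compact orbifold and a Euclidean space. So all $Z_j$ are compact, and we are done.

Otherwise we may assume that $K<0$ somewhere on $Z_1$. By \eqref{E-sum} there is no flat factor, and on $Z_2,\dots,Z_q$ the Ricci curvature has a positive lower bound. These factors are compact by the orbifold Myers theorem \cite{Bor}. If $Z_1$ is noncompact of complex dimension one, then it has no cone points, being simply connected, and it is the factor $E$. We finish by showing that $Z_1$ is compact if $\dim_\C Z_1\geq2$.

Let $\omega_j$, $\rho_j$ and $R_j$ be the K\"ahler form, Ricci form and scalar curvature of $Z_j$, regarded as basic tensors on $M$. The harmonic part of the transverse Ricci form is parallel. Hence it equals $\sum a_j\omega_j$, where $a_j$ is a positive multiple of $\int_MR_j$. In particular $a_j>0$ for $j\geq2$. At each point, $R_1$ is a positive multiple of the average orthogonal bisectional curvature of $Z_1$, so $a_1\geq0$.

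Suppose that $a_1=0$. Then $R_1$ and all orthogonal bisectional curvatures of $Z_1$ vanish. The form $\rho_1$ is closed and trace free, hence harmonic, hence parallel. By irreducibility it is a multiple of $\omega_1$, so it is zero. Then $K(e)=Ric(e,\bar e)=0$ on $Z_1$, contrary to our assumption. Therefore all $a_j$ are positive, so $c_1^B>0$ and $\pi_1(M)$ is finite. The orbifold fundamental group of $M/\cF_\xi$ is a quotient of $\pi_1(M)$, so $\widetilde Z$ is compact. \qed

\begin{thebibliography}{99}
\small
\bibitem{Barlet} D. Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, in Lecture Notes in Math. 482, Springer, 1975.
\bibitem{Bor} J. Borzellino, \emph{Orbifolds of maximal diameter}, Indiana Univ. Math. J. 42 (1993).
\bibitem{BZ} J. Borzellino, S.-H. Zhu, \emph{The splitting theorem for orbifolds}, Illinois J. Math. 38 (1994).
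\bibitem{BG} C. Boyer, K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.
\bibitem{BHLT} C. Boyer, H. Huang, E. Legendre, C. T{\o}nnesen-Friedman, \emph{Reducibility in Sasakian geometry}, arXiv:1606.04859.
\bibitem{Brody} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. 235 (1978).
\bibitem{Campana} F. Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. 63 (1981).
\bibitem{CP} F. Campana, T. Peternell, \emph{Projective manifolds whose tangent bundles are numerically effective}, Math. Ann. 289 (1991).
\bibitem{CS} T. Collins, G. Sz\'ekelyhidi, \emph{K-semistability for irregular Sasakian manifolds}, J. Differential Geom. 109 (2018).
\bibitem{DPS} J.-P. Demailly, T. Peternell, M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).
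\bibitem{GZ} H. Gu, Z. Zhang, \emph{An extension of Mok's theorem on the generalized Frankel conjecture}, Sci. China Math. 53 (2010).
\bibitem{HS1} W. He, S. Sun, \emph{Frankel conjecture and Sasaki geometry}, arXiv:1202.2589.
\bibitem{HS2} W. He, S. Sun, \emph{The generalized Frankel conjecture in Sasaki geometry}, arXiv:1209.4026.
\bibitem{Hofer} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993).
\bibitem{Huang} Hong Huang, \emph{Sasaki manifolds with positive transverse orthogonal bisectional curvature}, Adv. Geom. 15 (2015); arXiv:1301.1229.
\bibitem{KL} B. Kleiner, J. Lott, \emph{Geometrization of three-dimensional orbifolds via Ricci flow}, Ast\'erisque 365 (2014).
\bibitem{Kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.
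\bibitem{LZ} C. Li, Z. Zhou, \emph{Minimal log discrepancy and orbifold curves}, arXiv:2502.11847.
\bibitem{Mok} N. Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. 27 (1988).
\bibitem{Mori} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979).
\bibitem{OAI} OpenAI, \emph{The Campana--Peternell conjecture in dimension six}, preprint, September 2026, github.com/openai/math.
\bibitem{SY} Y.-T. Siu, S.-T. Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. 59 (1980).
\bibitem{vC} C. van Coevering, \emph{Examples of asymptotically conical Ricci-flat K\"ahler manifolds}, Math. Z. 267 (2011).
\bibitem{Wahl} J. Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. 72 (1983).
\end{thebibliography}

\end{document}
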